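\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{brown}{Brown's criterion}
\newtheorem*{nerve}{Nerve theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pei}{\operatorname{pei}}
\newcommand{\pet}{\operatorname{pet}}
\newcommand{\fl}{\mathit{fl}}
\newcommand{\FP}{\mathit{FP}}
\newcommand{\Gtr}{G_{\mathrm{tr}}}

\title[Finiteness length of piecewise isometric permutation groups]
{The finiteness length of groups of piecewise isometric permutations:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S\subseteq\Z^N$ be a finite disjoint union of orthants, $h$ of which
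have maximal rank. Bieri and Sach proved that the group $\pei(S)$ of piecewise
isometric permutations of $S$ is of type $F_{h-1}$, and that the group
$\pet(S)$ of piecewise translations has finiteness length exactly $h-1$ when
$S$ is a stack of parallel infinite orthants. We give a short proof of both
theorems. It consists of one induction on the rank, which treats isometries and
translations together and uses one cube complex.
\end{abstract}

\maketitle

\section{Generalities and main results}

\subsection{The groups.}
Let $\N=\{0,1,2,\dots\}$. An \emph{orthant} in $\Z^N$ is a product of $N$
subsets of $\Z$, each a point or a half-line. Its \emph{rank} is the number of
half-lines. A finite union $S$ of orthants is called \emph{orthohedral}. Such a
set has a \emph{partition}, by which we always mean a finite partition into
orthants. The largest rank of a piece is the \emph{rank} of $S$, and the number
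of pieces of that rank is the \emph{height} $h(S)$. Neither depends on the
partition (see Section~\ref{sets}). A \emph{stack} is a finite disjoint union
of translates of one orthant.

The group $\pei(S)$ consists of the permutations of $S$ that agree with an
isometry of $\Z^N$ on each piece of some partition. Allowing only translations
gives the subgroup $\pet(S)$. If $S$ is a stack of $h$ rays, then $\pet(S)$
contains Houghton's group $H_h$ \cite{Ho78} with finite index.

\subsection{Finiteness length.}\label{tools}
A group $H$ is of \emph{type $F_m$} if it has a classifying space with finite
$m$-skeleton. Its \emph{finiteness length} $\fl(H)$ is the supremum of these
$m$. Type $F_m$ implies the homological condition $\FP_m$. Both conditions pass
to and from subgroups of finite index and are closed under extensions, and
finitely generated Abelian groups satisfy them for all $m$ \cite{Ge08}. Both
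are inherited by retracts \cite{Al94}.

We use two further standard tools. Here $(-1)$-connected means non-empty, and
$m$-connected is no condition for $m<-1$.

\begin{brown}[{\cite[1.1, 2.2 and 3.1]{Br87}}]
Let $H$ act on a contractible CW complex $X$, permuting the cells, with all
cell stabilizers of type $F_m$. Let $X_1\subseteq X_2\subseteq\cdots$ be
invariant subcomplexes with union $X$, each with finitely many orbits of cells.
\begin{enumerate}[a)]
\item If some $X_j$ is $(m-1)$-connected, then $H$ is of type $F_m$.
\item If $H$ is of type $\FP_m$, then for each $j$ there is $j'\geq j$ such
that $\widetilde H_{m-1}(X_j)\to\widetilde H_{m-1}(X_{j'})$ is zero.
\end{enumerate}
\end{brown}

\begin{nerve}[{\cite[Theorem 10.6]{Bj95}}]
Let a simplicial complex be covered by subcomplexes such that, for all
$p\geq1$, every non-empty intersection of $p$ of them is $(m-p+1)$-connected.
Then the complex is $m$-connected if and only if the nerve of the cover is.
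\end{nerve}

\subsection{The results.}
We prove the two main theorems of Bieri and Sach \cite{BS22}.

\begin{maintheorem}\label{A}
For every orthohedral set $S$, the isomorphism type of $\pei(S)$ depends only
on the rank and the height of $S$, and $\fl(\pei(S))\geq h(S)-1$. In
particular, $\fl(\pei(\Z^n))\geq 2^n-1$.
\end{maintheorem}

\begin{maintheorem}\label{B}
Let $S$ be a stack of $h$ orthants of rank $n\geq1$. Then $\pet(S)$ is of type
$F_{h-1}$ but not of type $\FP_h$. Hence $\fl(\pet(S))=h-1$.
\end{maintheorem}

The proof rests on the choice of the inductive statement. Let $A$ be \emph{any}
finite disjoint union of orthants of rank $n$, parallel or not. We show that
the pei- and pet-groups of $c$ disjoint copies of $A$ are of type $F_{c-1}$
(Theorem~\ref{main}). Shifting each orthant of $A$ diagonally into itself
vacates a set $B$ of the same kind, of rank $n-1$. The stabilizers that occur
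in the proof are the groups of $k$ copies of $B$, with $k$ as large as we wish.
So the induction hypothesis applies to them as it stands, for isometries and
translations alike.

\subsection{Remarks on earlier work.}
Brown \cite{Br87} computed $\fl(H_h)$ from the action of $H_h$ on a partially
ordered set of injections. Sach \cite{Sa92} extended his method to stacks of
quadrants, and Bieri and Sach \cite{BS22} to all ranks. We know of no other
proof of Theorems~\ref{A} and~\ref{B}. Farley and Hughes \cite{FH24} leave the
finiteness properties of these groups aside. Bieri, Feingold and Studenmund
\cite{BFS26} extend the structure theory to other tessellations and defer
finiteness properties to later work.

We keep the overall plan of \cite{Br87,Sa92,BS22}: a monoid of injections, a
diagonal subgroup, induction through stabilizers, and a retraction for the
upper bound. The normal form for isometries is also taken from \cite{BS22}.
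Our cube complex is modelled on Lee's complex for $H_h$ \cite{Lee12}, and we
filter it as in \cite{BB97}. The cover by stars in Lemma~\ref{connected} is the
one used for chessboard complexes by Bj\"orner, Lov\'asz, Vre\'cica and
\v Zivaljevi\'c \cite{BLVZ94}.

Two parts of the original proof are no longer needed. First, Bieri and Sach
prove the lower bound twice. For translations they run a second, harder
induction over stacks of skeleta, with super-diagonal maps and a count of faces
in each direction \cite[Section~6]{BS22}. The inductive statement above,
together with the cancellation in Lemma~\ref{normal}, removes this. Second,
they analyze the descending links of an order complex through maximal elements,
greatest lower bounds, a nerve, and a lemma on coloured graphs
\cite[Lemmas 5.4--5.9]{BS22}. In the cube complex the links can be read off
directly, and one short lemma gives their connectivity. We assume no result of
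\cite{BS22}, nor Brown's computation of $\fl(H_h)$. Like \cite{BS22}, we do not
determine the exact value of $\fl(\pei(S))$.

\section{Orthohedral sets}\label{sets}

Throughout Sections~\ref{sets} and~\ref{lower}, a \emph{motion} means either an
isometry of $\Z^N$ (the \emph{pei-case}) or a translation (the
\emph{pet-case}). Two orthants have the same \emph{type} if a motion carries
one onto the other. An \emph{embedding} $U\to V$ of orthohedral sets is an
injection that agrees with a motion on each piece of some partition of $U$. If
there is a bijective embedding we write $U\cong V$. The bijective embeddings
$U\to U$ form the group $G(U)$, which is $\pei(U)$ or $\pet(U)$. Maps are
composed from right to left.

Enlarging $N$ changes none of these notions. We can therefore form disjoint
unions $U\sqcup V$ and multiples $kU=U\times\{1,\dots,k\}$.

\subsection{Partitions.}
Cut $\Z$ into the points of $[-r,r]$ and two half-lines. The products of these
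sets partition $\Z^N$, and any finitely many given orthants are unions of such
products once $r$ is large. Hence orthohedral sets have partitions and are
closed under unions, intersections and differences, and any two partitions of a
set have a common refinement. It follows that embeddings can be composed, that
their images are orthohedral, and that they can be inverted on their images.

A \emph{face} of an orthant $L$ is obtained by replacing some of its half-lines
by their end points. The \emph{diagonal shift} $t\colon L\to L$ moves each
half-line one step into itself. We say that something holds \emph{far out in
$L$} if it holds on $t^bL$ for large $b$.

\begin{lemma}\label{orthant}
Let $L$ be an orthant of rank $n$.
\begin{enumerate}[i)]
\item Every partition of $L$ has exactly one piece of rank $n$. It is a
translate of $L$ and contains $t^bL$ for large $b$. The other pieces are
translates of proper faces of $L$.
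\item If $L'$ has the type of a proper face of $L$, then $L\sqcup L'\cong L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates with $L=\N^n$.

i) Every orthant in $L$ is a translate of a face. If it has rank $n$, it
contains $t^bL$ for large $b$. Otherwise one of its coordinates is constant,
and it misses $t^bL$ for large $b$.

ii) Let the face be $\N^m\times\{0\}$ with $m<n$. Translate
$\N^{m+1}\times\{0\}$ by the basis vector $e_{m+1}$, fix the rest of $L$, and
move $L'$ onto the vacated face.
\end{proof}

\subsection{Normal forms and cancellation.}
Suppose that $U$ has a partition with all pieces of rank at most $d$. Let
$\mu_d(U)$ be the vector that records, for each type of orthant of rank $d$,
the number of pieces of that type. By Lemma~\ref{orthant}\,i), refining a
partition changes neither the largest rank of a piece nor this vector. So rank,
height and $\mu_d$ are well defined and invariant under $\cong$, and $\mu_d$ is
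additive on disjoint unions. We compare these vectors entry by entry.

Call a non-empty orthohedral set \emph{pure of rank $d$} if it has a partition
in which all pieces have rank $d$.

\begin{lemma}\label{normal}
\begin{enumerate}[i)]
\item In the pei-case, a set of rank $n$ and height $h$ is isomorphic to
$h\N^n$.
\item Let $B$ be pure of rank $d$, let $U$ have rank at most $d$, and let
$k\geq1$. If $\mu_d(U)\geq k\mu_d(B)$, then $kB$ embeds in $U$. If
$\mu_d(U)=k\mu_d(B)$ and $U$ embeds in some multiple of $B$, then $U\cong kB$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) In the pei-case the type of an orthant is its rank. So the pieces of rank
$n$ in a partition form a copy of $h\N^n$, and they absorb the other pieces by
Lemma~\ref{orthant}\,ii).

ii) Under the first hypothesis, a copy of $kB$ can be selected from the pieces
of rank $d$ in any partition of $U$. Under the second, partition $U$ so finely
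that the given embedding moves each piece into a single piece of the multiple
of $B$. The pieces of rank $d$ form a copy of $kB$. Each other piece has the
type of a proper face of a piece of $B$, and is absorbed as before.
\end{proof}

\section{A lower bound for the finiteness length}\label{lower}

In this section we define a diagonal subgroup $D$ of $G(cA)$ and prove

\begin{theorem}\label{main}
Let $A$ be pure of rank $n$ and let $c\geq1$. Then $G(cA)$ is of type
$F_{c-1}$. If $n\geq1$, then $D$ is of type $F_{c-1}$ but not of type $\FP_c$.
\end{theorem}

We use induction on $n$, for all $A$ and $c$ at once. For $n=0$ the group is
finite. From now on let $n\geq1$, and write $S=cA=A_1\sqcup\dots\sqcup A_c$.

\subsection{The monoid of diagonal embeddings.}
Fix a partition of $A$ into orthants of rank $n$, and let $t\colon A\to A$ be
the diagonal shift on each of them. Put $B=A-tA$. The set $\N^n-t\N^n$ is the
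disjoint union of the $n$ orthants
\[
\{x\in\N^n \mid x_1,\dots,x_{i-1}\geq1,\ x_i=0\},\qquad 1\leq i\leq n .
\]
Thus $B$ is pure of rank $n-1$. We write $\mu=\mu_{n-1}$.

Let $t_i\colon S\to S$ be $t$ on $A_i$ and the identity elsewhere. These
embeddings commute. For $a\in\N^c$ put $t^a=t_1^{a_1}\cdots t_c^{a_c}$ and
$|a|=a_1+\dots+a_c$. Since $A-t^kA=B\sqcup tB\sqcup\dots\sqcup t^{k-1}B$, we
have
\begin{equation}\label{vacated}
S-t^aS\cong|a|B .
\end{equation}
Let $M$ be the set of embeddings $f\colon S\to S$ such that
\begin{equation}\label{diag}
ft^b=t^a\qquad\text{for some }a,b\in\N^c .
\end{equation}
In words, $f$ is a diagonal translation far out in each orthant of $A_i$, and
its length $a_i-b_i$ depends only on $i$. The set $M$ is a monoid, and
$D=M\cap G(S)$ is a group, the \emph{diagonal subgroup}.

\begin{lemma}\label{reduction}
There is a subgroup $\Gtr$ of finite index in $G(S)$ such that $D$ is normal in
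$\Gtr$ and $\Gtr/D$ is finitely generated Abelian. If $A=\N$, then $D=\Gtr$.
\end{lemma}

\begin{proof}
Let $L_1,\dots,L_m$ be the orthants of the fixed partition of $S$. By
Lemma~\ref{orthant}\,i), each $g\in G(S)$ agrees far out in $L_j$ with a
motion, which takes a translate of $L_j$ onto a translate of some $L_{j'}$
inside $L_{j'}$. In this way $G(S)$ permutes the $nm$ pairs consisting of an
orthant $L_j$ and one of its $n$ directions. Let $\Gtr$ be the kernel of this
action. Far out in each $L_j$, an element of $\Gtr$ is a translation parallel
to $L_j$. The translation vectors give a homomorphism $\Gtr\to\Z^{nm}$, and $D$
is the preimage of the subgroup of vectors whose coordinates are constant on
each $A_i$. For $A=\N$ this subgroup is all of $\Z^{nm}$.
\end{proof}

\subsection{Orbits and stabilizers.}
For $f$ as in \eqref{diag} we have
$S-t^aS=(S-fS)\sqcup f(S-t^bS)$. By \eqref{vacated} this reads
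\[
|a|B\cong(S-fS)\sqcup|b|B .
\]
Hence $\mu(S-fS)=\ell(f)\mu(B)$, where $\ell(f)=|a|-|b|$. We call $\ell(f)$ the
\emph{level} of $f$. It depends only on $f$, and we have
$\ell(ft_i)=\ell(f)+1$ and $\ell(gf)=\ell(f)$ for $g\in D$.
Lemma~\ref{normal}\,ii) gives
\begin{equation}\label{complement}
S-fS\cong\ell(f)B\qquad\text{if }\ell(f)\geq1 .
\end{equation}

\begin{lemma}\label{orbits}
For $k\geq1$, the group $D$ acts transitively, by left multiplication, on the
elements of $M$ of level $k$. The stabilizers are isomorphic to $G(kB)$.
\end{lemma}

\begin{proof}
Let $f,f'\in M$ have level $k$, with $ft^b=t^a$ and $f't^{b'}=t^{a'}$. Any
$g\in G(S)$ with $gf=f'$ lies in $D$, because
$gt^{a+b'}=gft^{b+b'}=t^{a'+b}$. Such a $g$ consists of $f'f^{-1}$ on $fS$ and
an arbitrary isomorphism $S-fS\to S-f'S$. By \eqref{complement}, one exists,
and for $f'=f$ they form a copy of $G(kB)$.
\end{proof}

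\subsection{The cube complex.}
Define
\[
X=\bigl(\{f\in M\mid \ell(f)>c\}\times[0,\infty)^c\bigr)\big/\sim\,,
\qquad (ft_i,x)\sim(f,x+e_i).
\]
Each point $[f,x]$ has exactly one representative with $x\in[0,1)^c$, and $X$
is a cube complex of dimension $c$. It has a cube $(f,E)$, the image of
$\{f\}\times[0,1]^E$, for each $f$ of level greater than $c$ and each
$E\subseteq\{1,\dots,c\}$. Writing $t_E=\prod_{i\in E}t_i$, the vertices of this
cube are the $ft_{E'}$ with $E'\subseteq E$. It has a unique vertex $f$ of
lowest level and a unique \emph{top} vertex $ft_E$ of highest level. The group
$D$ acts on $X$ by $g[f,x]=[gf,x]$.

\begin{lemma}\label{contractible}
$X$ is contractible.
\end{lemma}

\begin{proof}
Let $u=(1,\dots,1)$. The points $[t^{2u},x]$ form a subcomplex $\Sigma$
homeomorphic to $[0,\infty)^c$. Consider the flow $[f,x]\mapsto[f,x+su]$,
$s\geq0$. If $ft^b=t^a$ and $s$ is a large integer, then
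$[f,x+su]=[t^{a-b+su},x]\in\Sigma$. So the flow carries any finite subcomplex
into $\Sigma$, and all homotopy groups of $X$ vanish.
\end{proof}

\subsection{Descending links.}
For an orthohedral set $U$, let $K_c(U)$ be the following simplicial complex. A
vertex is an embedding $B\to U$ together with a \emph{colour} in
$\{1,\dots,c\}$. A set of vertices spans a simplex if their colours are
distinct and their images are pairwise disjoint.

The \emph{descending link} of a vertex $f$ of $X$ is the part of its link given
by the cubes with top vertex $f$.

\begin{lemma}\label{link}
If $\ell(f)>2c$, the descending link of $f$ is $K_c(S-fS)$.
\end{lemma}

\begin{proof}
The cubes with top vertex $f$ are the $(f',E)$ with $f't_E=f$. This equation
prescribes $f'$ on $t_ES$, which it maps onto $fS$. The rest of $S$ consists of
the copies $B_i=A_i-t_iA_i$ of $B$, for $i\in E$. So $f'$ amounts to a family
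of embeddings $B_i\to S-fS$, $i\in E$, with disjoint images. Every such family
occurs, since the resulting $f'$ lies in $M$ and has level $\ell(f)-|E|>c$.
Finally, the faces of $(f',E)$ containing $f$ are the cubes $(f't_{E-E'},E')$
with $E'\subseteq E$, and $f't_{E-E'}$ agrees with $f'$ on $B_i$ for
$i\in E'$. Thus faces correspond to subfamilies.
\end{proof}

\begin{lemma}\label{connected}
If $U$ has rank $n-1$ and $\mu(U)\geq c(c+1)\mu(B)$, then $K_c(U)$ is
$(c-2)$-connected and $\widetilde H_{c-1}(K_c(U))\neq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{normal}\,ii), $U$ contains $2c$ disjoint copies of $B$. Assign
two of them to each colour. These vertices span a $(c-1)$-sphere in the
$(c-1)$-dimensional complex $K_c(U)$, so $\widetilde H_{c-1}\neq0$.

For the connectivity we use induction on $c$. The case $c=1$ is now clear, so
let $c\geq2$. Removing from $U$ the images of at most $c$ vertices, disjoint or
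not, leaves a set $U'$ with
\[
\mu(U')\geq c^2\mu(B)\geq(c-1)c\,\mu(B).
\]
In particular $B$ embeds in $U'$. Hence every simplex lies in the closed star
of a vertex of colour $c$. These stars are contractible. For $2\leq p\leq c$,
the stars of $p$ distinct vertices of colour $c$ intersect in $K_{c-1}(U')$,
with $U'$ as above. By induction this intersection is $(c-3)$-connected, and in
particular non-empty. So the nerve theorem applies with $m=c-2$. Any $c$ or
fewer of the stars meet, so the nerve contains the $(c-1)$-skeleton of the full
simplex on its vertices, and is $(c-2)$-connected.
\end{proof}

\subsection{The conclusion.}
\begin{proof}[Proof of Theorem~\ref{main}]
Let $X_j$ be the union of the cubes of $X$ whose top vertex has level at most
$j$. By Lemma~\ref{orbits}, $X_j$ has finitely many $D$-orbits of cubes. The
stabilizer of a cube is that of its lowest vertex, so it is isomorphic to
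$G(kB)$ for some $k>c$. As $B$ is pure of rank $n-1$, this group is of type
$F_c$ by induction.

Each cube is the cone from its top vertex over the faces not containing that
vertex. Hence $X_{j+1}$ is obtained from $X_j$ by attaching a cone on the
descending link of each vertex of level $j+1$. Let $j\geq(c+1)^2$. By
Lemmas~\ref{link} and~\ref{connected}, the pair $(X_{j+1},X_j)$ is
$(c-1)$-connected and $H_c(X_{j+1},X_j)\neq0$.

It follows that $(X,X_j)$ is $(c-1)$-connected. Since $X$ is contractible,
$X_j$ is $(c-2)$-connected. By part a) of Brown's criterion, $D$ is of type
$F_{c-1}$, and by Lemma~\ref{reduction} so is $G(S)$.

As $X$ is contractible and $c$-dimensional, $H_c(X_{j+1})=0$. So we have an
exact sequence
\[
0\to H_c(X_{j+1},X_j)\to\widetilde H_{c-1}(X_j)\to
\widetilde H_{c-1}(X_{j+1})\to0 .
\]
Thus for $j\geq(c+1)^2$ the groups $\widetilde H_{c-1}(X_j)$ are non-zero and
the maps between them are onto. By part b) of Brown's criterion, $D$ is not of
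type $\FP_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If $S$ has rank $n$ and height $h$, then $\pei(S)\cong\pei(h\N^n)$ by
Lemma~\ref{normal}\,i). This group is of type $F_{h-1}$ by Theorem~\ref{main}.
The height of $\Z^n$ is $2^n$.
\end{proof}

\begin{remark}
For $A=\N^n$ in the pei-case, the statement about $D$ is the sharper form of
Theorem~\ref{A} given in \cite[Theorem 5.1]{BS22}. A skeleton of an orthant is
isomorphic to a pure set by Lemma~\ref{orthant}\,ii), so Theorem~\ref{main}
also contains \cite[Proposition 6.2]{BS22}.
\end{remark}

\section{The upper bound for a stack of orthants}

We now work in the pet-case. Let $R=h\N$ be a stack of $h$ rays. After a change
of coordinates, a stack of $h$ orthants of rank $n\geq1$ is isomorphic to
$S=h\N^n=\N^{n-1}\times R$.

\begin{lemma}\label{retract}
$\pet(R)$ is a retract of $\pet(S)$.
\end{lemma}

\begin{proof}
Given $g\in\pet(S)$, partition $S$ into orthants $P\times J$, with
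$P\subseteq\N^{n-1}$ and $J\subseteq R$, on each of which $g$ is a translation.
For $r\in R$, the factors $P$ of the pieces with $r\in J$ partition $\N^{n-1}$,
so exactly one of them has rank $n-1$. If $g$ translates that piece by $(v,w)$,
put $\bar g(r)=r+w$. Then $\bar g(r)$ is the second component of $g(x,r)$ for
all $x$ far out in $\N^{n-1}$.

This description shows that $g\mapsto\bar g$ is well defined and respects
composition, so $\bar g$ is a permutation of $R$. The factors $J$ of the pieces
in which $P$ has rank $n-1$ partition $R$, and $\bar g$ is a translation on
each of them. Hence $g\mapsto\bar g$ is a homomorphism $\pet(S)\to\pet(R)$. It
is split by $q\mapsto\mathrm{id}\times q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Theorem~\ref{main} with $A=\N^n$, the group $\pet(S)$ is of type $F_{h-1}$.
By Theorem~\ref{main} and Lemma~\ref{reduction} with $A=\N$, the group
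$\pet(R)$ has a subgroup of finite index which is not of type $\FP_h$. So
$\pet(R)$ is not of type $\FP_h$, and by Lemma~\ref{retract} neither is
$\pet(S)$.
\end{proof}

\end{document}
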